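\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\haus}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Minimal graphs over mean convex domains]{A sharp Bernstein-type theorem for minimal graphs over mean convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subsetneq\R^n$ be open and mean convex, and suppose that $n\le 7$ or that $\Omega$ lies in a half-space. We show that the minimal surface equation in $\Omega$ with linear boundary data has only the linear solution given by the data if and only if $\Omega$ contains no Dini perturbation of a half-space. The dimension bound is sharp. For open subsets of a half-space we also give, in every dimension, an integral test for uniqueness which needs no convexity at all.
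\end{abstract}

\maketitle

\section{Introduction}

Entire solutions of the minimal surface equation in $\R^n$ are linear when $n\le 7$, by the work of Bernstein \cite{Be}, De Giorgi \cite{DG}, Almgren \cite{Al} and Simons \cite{Si}, and need not be when $n\geq 8$ \cite{BDG}. Edelen and Wang \cite{EW} found a counterpart for the Dirichlet problem
\begin{equation}\label{eqn:mse}
\sum_i D_i\left(\frac{D_iu}{\sqrt{1+|Du|^2}}\right)=0\text{ in }\Omega,\qquad u=l\text{ on }\del\Omega,
\end{equation}
where $n \geq 2$, $u\in C^2(\Omega)\cap C^0(\overline\Omega)$, and $l$ is linear (we allow a constant term). They proved that if $\Omega\subsetneq\R^n$ is convex then $u$ is linear, and that $u=l$ unless $\Omega$ is a half-space.

By Jenkins and Serrin \cite{JS}, the natural domains for the Dirichlet problem are the mean convex ones. In this paper we determine which of these force $u=l$. Mean convexity is meant in the barrier sense of Section \ref{sec:prelim}, which includes all convex sets and all $C^2$ domains with non-negative mean curvature. We call $\{f>0\}$ a \emph{Dini half-space} with unit normal $e$ if $f\in C^2(\R^n)$ and
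\[
\lim_{|x|\to\infty}Df(x)=e,\qquad \int_0^\infty\sup_{|x|\ge r}|D^2f|\,dr<\infty .
\]

\begin{theorem}\label{thm:main1}
Let $\Omega\subsetneq\R^n$ be open and mean convex, and let $l$ be linear. If $n\le 7$, or if $\Omega$ lies in a half-space, then $u=l$ is the only solution of \eqref{eqn:mse} if and only if $\Omega$ contains no Dini half-space. More precisely, for every $n \geq 2$:
\begin{enumerate}
\item If $\Omega$ contains a Dini half-space with normal $e$, then for each $a\in\R$ there is a Lipschitz solution with $u=l+a\,x\cdot e+o(|x|)$ in $\Omega\cap\{x\cdot e\ge0\}$.
\item If $\Omega$ contains no Dini half-space, and $u$ solves \eqref{eqn:mse} with $\Omega$ replaced by any open subset of $\Omega$, then $u=l$, provided that $n\le7$, or $\Omega$ lies in a half-space, or $Du$ is bounded.
\end{enumerate}
\end{theorem}

The equivalence involves no assumption on the growth or sign of $u$, or on the regularity or topology of $\del\Omega$. Inside a half-space, part (b) comes from a statement about arbitrary open sets.

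\begin{theorem}\label{thm:main2}
Let $n\ge2$, let $\Omega\subset\{x_n>0\}$ be open, and put $k(x')=\sup\{x_n:(x',x_n)\notin\Omega\}$. If \eqref{eqn:mse} has a solution $u\ne l$, then $k$ is locally bounded, $k(x')=o(|x'|)$ as $|x'|\to\infty$, and
\begin{equation}\label{eqn:test}
\int_{\R^{n-1}}\frac{k(x')}{(1+|x'|)^n}\,dx'<\infty .
\end{equation}
\end{theorem}

This contains the theorem of \cite{EW} quoted above. Indeed, a convex $\Omega$ with $k=o(|x'|)$ is a half-space. If $\Omega=\{x_n>0\}$, then the sets $\{u>l+ax_n\}$ and $\{u<l+ax_n\}$ cannot both be non-empty, since each would contain $(0,x_n)$ for all large $x_n$. Hence $(u-l)/x_n$ is constant.

The earlier uniqueness theorems of this kind that we know of require $\Omega$ to miss a definite proportion of a half-space. Nitsche \cite{Ni} treated subsets of planar sectors of angle less than $\pi$, and the argument of \cite{EW} applies to subsets of slabs and wedges. Du, Mooney, Yang and Zhu \cite{DMYZ} extended \cite{EW} to anisotropic functionals, and allowed subdomains of a half-space which lie in a smaller convex cone outside a ball. Jiang, Wang and Zhu \cite{JWZ} treated bounded perturbations of the data on convex domains. For more general domains, Weitsman \cite{We} bounded the growth of solutions over Jordan domains in a half-plane, and Qiu and Yin \cite{QY} recently showed that a solution with zero data is non-zero on at most two components. The integral in \eqref{eqn:test} is familiar from the theorems of Beurling \cite{Beu} and Dahlberg \cite{Da} on positive harmonic functions.

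\begin{example}\label{ex}
Let $n\ge3$ and $\alpha>0$. Take a smooth $\phi$ on $[0,\infty)$ which vanishes near $0$, has $\phi'(r)=(\log r)^{-\alpha}$ for large $r$, and makes $r\phi'/\sqrt{1+\phi'^2}$ non-decreasing. Then $\Omega=\{x_n>\phi(|x'|)\}$ is smooth and mean convex, and its blow-down is a half-space. If $\alpha\le1$, then \eqref{eqn:test} fails, so $u=l$. If $\alpha>1$, then $\Omega$ contains the Dini half-space $\{x_n>\phi(|x|)\}$ and carries non-linear solutions. So one cannot simply replace ``convex'' by ``mean convex'' in \cite{EW}.

Both sides of the helicoid in $\R^3$ force $u=l$, while the side of the catenoid containing the axis does not.

A connected mean convex cone other than a half-space contains no Dini half-space, by Lemma \ref{lem:concave}(c). It therefore forces $u=l$ when $n\le7$. When $n\geq 8$, one such cone is $\{|x'|>|x''|\}\subset\R^4\times\R^4\times\R^{n-8}$, and the non-linear solution of \cite{BDG} vanishes on its boundary. Thus the bound $n\le7$ is sharp.
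\end{example}

We do not classify all solutions in the situation of Theorem \ref{thm:main1}(a), nor the additional solutions with unbounded gradient which appear for $n\ge8$.

Theorem \ref{thm:main2} follows from a monotonicity formula for the angle around a codimension-two plane, a quantity also used by Hardt and Simon \cite{HS}. For Theorem \ref{thm:main1} there need not be a half-plane to rotate, and we use instead a family of ruled barriers issuing from the graph of $l|_{\del\Omega}$. Wherever the graph of $u$ nearly touches the extremal barrier, both it and $\del\Omega$ are nearly flat. We show that at every large scale the graph touches some barrier up to an error, and that these errors are summable. This step is modelled on Krylov's boundary estimate \cite{Kr}, whose relevance to the problem was noticed in \cite{DMYZ}. An improvement of flatness in the style of De Giorgi and Savin \cite{Sa} then turns the summable errors into the Dini condition. Extra care is needed when the complement of $\Omega$ is close to a hyperplane, since we must then stay on one side of it at all scales.

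\section{Preliminaries}\label{sec:prelim}

We write $B_r(X)$ for open balls, $B_r=B_r(0)$, $d(\cdot,Z)$ for the distance to $Z$, and $W(q)=\sqrt{1+|q|^2}$. We may assume $l(x)=p\cdot x$. Points of $\R^{n+1}$ are written $X=(x,t)$, where
\[
t=x_{n+1}-p\cdot x ,
\]
and $H=\{t>0\}$. These coordinates are oblique when $p\neq0$; all metric notions refer to the Euclidean metric. For $\zeta\in\R^n$ put $X+\zeta=(x+\zeta,t)$. A \emph{rescaling} is a map $(x,t)\mapsto((x-y)/r,t/r)$. Rescalings preserve minimality and the graph of $l$.

A relatively closed subset $Z$ of an open set $O\subset\R^m$ is \emph{mean concave} in $O$ if, whenever $\phi\in C^2$ and $\phi|_Z$ has a local maximum at a point where $D\phi\ne0$, the trace of $D^2\phi$ over $D\phi^\perp$ is $\le0$ at that point (compare \cite{Wh}). We call $\Omega$ \emph{mean convex} if
\[
K=\R^n\setminus\Omega
\]
is mean concave in $\R^n$. We collect some standard facts. Subharmonic functions are allowed to be $\equiv-\infty$.

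\begin{lemma}\label{lem:concave}
Let $Z$ and $Z_j$ be mean concave in $O$.
\begin{enumerate}
\item Any local Hausdorff limit of the $Z_j$ is mean concave.
\item $d(\cdot,Z)$ is superharmonic on any open set disjoint from $Z$ on which the distance is attained in $O$.
\item If $Z$ lies locally to one side of a connected minimal hypersurface $S\subset O$ and meets $S$, then $S\subset Z$.
\item Let $S_j$ be minimal hypersurfaces converging smoothly, with multiplicity one, to $\Pi\cap O$ for a hyperplane $\Pi$. Let $y_j$ be the signed distance to $S_j$, and let $0<\mu_j\to0$. For $X\in\Pi\cap O$ let $v(X)$ be the \emph{upper limit} of $y_j/\mu_j$ on $Z_j$, that is, the supremum of all subsequential limits of $y_j(Y_j)/\mu_j$ with $Z_j\ni Y_j\to X$. If $v<\infty$, then $v$ is subharmonic.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) is the usual stability of viscosity inequalities, and (c) is Hopf's barrier argument (see \cite{SW}, \cite{Wh}). For (b), let $\phi$ touch $d(\cdot,Z)$ from below at $X$, and let $Y$ be a nearest point. Then $\phi(\cdot+X-Y)|_Z$ has a local maximum at $Y$, $D\phi(X)=(X-Y)/|X-Y|$, and the second derivative of $\phi$ in this direction is $\le0$. So $\Delta\phi(X)\le0$.

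For (d), write $S_j$ as the graph of $F_j$ over $\Pi$. Replacing $y_j$ by the height above this graph does not change $v$. If $v-\phi$ has a finite strict local maximum at $X$, then along a subsequence the graph of $F_j+\mu_j\phi+\text{const}$ touches $Z_j$ from above at points tending to $X$. The minimal surface operator of $F_j+\mu_j\phi$ is $\geq0$ at these points, and it equals $\mu_j(\Delta\phi+o(1))$.
\end{proof}

We now build the barriers. Put $\mathcal F(q)=W(p+q)+|q|$. For $0<\theta<1/W(p)$, the set $Q_\theta=\{\mathcal F\le1/\theta\}$ is a smooth convex body with $0$ in its interior. Define
\[
\|\xi\|_\theta=\max_{q\in Q_\theta}q\cdot\xi,\qquad P_\theta=\{\|\xi\|_\theta\le1\},\qquad d_\theta(x)=\min_{y\in K}\|x-y\|_\theta ,
\]
and $P_0=\{0\}$. The support function of $P_\theta$ at a unit vector $e$ is $1/a$, where $a>0$ solves $\mathcal F(ae)=1/\theta$. It therefore equals
\[
s_\theta(e)=\frac{2\theta(1+\theta\,p\cdot e)}{1-\theta^2W(p)^2}.
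\]
Thus $P_\theta$ is a round ball. Since $\del_\theta s_\theta>0$, for each $\bar\theta<1/W(p)$ there are $c,C>0$ with
\begin{equation}\label{eqn:nested}
P_\theta+\overline B_{c(\theta'-\theta)}\subset P_{\theta'}\subset P_\theta+\overline B_{C(\theta'-\theta)},\qquad 0\le\theta<\theta'\le\bar\theta .
\end{equation}
Let
\[
Z_\theta=\{(x,t):t\ge0,\ x\in K+tP_\theta\}.
\]
So $Z_0=K\times[0,\infty)$, and $Z_\theta=\{t\ge d_\theta(x)\}$ when $\theta>0$. The reason for our choice of $\mathcal F$ is the following.

\begin{lemma}\label{lem:barrier}
Let $\Omega\subsetneq\R^n$ be mean convex. For $\theta>0$, $l+d_\theta$ is a viscosity supersolution of the minimal surface equation in $\Omega$, and any function touching $d_\theta$ from below in $\Omega$ has gradient in $\del Q_\theta$ at the contact point. For $\theta\geq0$, $Z_\theta$ is mean concave in $H$.
\end{lemma}

\begin{proof}
Let $\phi$ touch $d_\theta$ from below at $x_0\in\Omega$, let $y_0\in K$ attain the minimum, and put $\xi=x_0-y_0$, $q=D\phi(x_0)$, $T=D^2\phi(x_0)$. Then $\phi$ also touches $\|\cdot-y_0\|_\theta$ from below. Hence $q\in\del Q_\theta$, and $\xi$ is a positive multiple of
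\[
m=D\mathcal F(q)=b+e,\qquad\text{where } b=\frac{p+q}{W(p+q)},\quad e=\frac q{|q|}.
\]
Moreover $q\cdot m=\|m\|_\theta$ and $T(m,m)\le0$. For any $a\perp e$, the function
\[
y\mapsto\phi\big(y+\xi+(a\cdot(y-y_0))m\big)-(a\cdot(y-y_0))\|m\|_\theta
\]
is at most $\|\xi\|_\theta$ on $K$ near $y_0$, with equality at $y_0$, where its gradient is $q$. As $K$ is mean concave,
\begin{equation}\label{eqn:trace}
\tr_{e^\perp}T+2T(a,m)+|a|^2T(m,m)\le0 .
\end{equation}
Choose
\[
a=-\frac{b-(b\cdot e)e}{1+b\cdot e},\qquad\lambda=\frac{1-b\cdot e}{1+b\cdot e}.
\]
Then $e-b=2a+\lambda m$, and $|a|^2\le\lambda$ because $|b|<1$. Therefore
\[
\tr T-T(b,b)=\tr_{e^\perp}T+T(e-b,m)=\tr_{e^\perp}T+2T(a,m)+\lambda T(m,m)\le0
\]
by \eqref{eqn:trace}. This is the supersolution inequality. It says that the Lipschitz epigraph $Z_\theta$ is mean concave in $H$. For $Z_0$ this is immediate from the definition.
\end{proof}

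We will use Perron's method in the following form. Suppose $V$ is continuous on $\R^n$, $0\le V\le d_\theta$, and $l+V$ is a viscosity subsolution. Then \eqref{eqn:mse} has a solution with
\begin{equation}\label{eqn:perron}
V\le u-l\le d_\theta .
\end{equation}
Since $d_\theta\le Cd(\cdot,K)$, the interior gradient estimate \cite{BDM} shows that $u$ is Lipschitz.

Dini half-spaces will be produced as follows.

\begin{lemma}\label{lem:dini}
Let $r_i=r_0\rho^{-i}$ with $0<\rho<1$. Suppose there are unit vectors $e_i$ and numbers $h_i\ge0$ with
\[
K\cap\overline B_{r_i}\subset\{x\cdot e_i\le h_i\},\qquad\sum_i\big(|e_{i+1}-e_i|+h_i/r_i\big)<\infty .
\]
Then $\Omega$ contains a Dini half-space.
\end{lemma}

\begin{proof}
Let $f_i=x\cdot e_i-h_i$. Put $f=f_1$ on $B_{r_0}$, and on $\{r_i\le|x|\le r_{i+1}\}$ interpolate from $f_{i+1}$ to $f_{i+2}$ using a fixed cutoff function of $|x|/r_i$. Then $f\le0$ on $K$. On the $i$-th annulus $|Df-e_{i+1}|+r_i|D^2f|\le\beta_i$, where $\sum\beta_i<\infty$. So $Df\to\lim e_i$, and $\sup_{|x|\ge r}|D^2f|\le\sum_{r_{i+1}\ge r}\beta_i/r_i$ is integrable.
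\end{proof}

\section{Proof of Main Theorems}

Let $u\neq l$ solve \eqref{eqn:mse} on some open set. Replacing $(u,l)$ by $(-u,-l)$ if necessary, we assume that $w=u-l$ is positive somewhere. Put
\[
E=\{0<t<w(x)\},\qquad\Sigma=\del E\cap H .
\]
Then $\Sigma$ is a stable minimal hypersurface, properly embedded in $H$. Its upward normal $\nu$, extended to be independent of $x_{n+1}$, is divergence free. Hence $\int_\Sigma\phi=\int_E\nu\cdot D\phi$ for $\phi\in C^1_c(H)$. Together with the monotonicity of area ratios, this gives the familiar bounds
\begin{equation}\label{eqn:density}
\haus^n(\Sigma\cap B_r(X))\le Cr^n,\qquad |E\cap B_r(X)|\ge cr^{n+1}.
\end{equation}
The first holds for all balls, and the second when $X\in\Sigma$ and $B_r(X)\subset H$.

\vspace{3mm}

We begin with subsets of $\{x_n>0\}$. Let $(s,\alpha)$ be polar coordinates around $\{x_n=t=0\}$, chosen so that $H=\{0<\alpha<\pi\}$ and $H\cap\{x_n>0\}=\{0<\alpha<\bar\alpha\}$. In the latter wedge, $t/x_n$ is a smooth function of $\alpha$ with positive derivative. Write $\nabla$ for the gradient on $\Sigma$, let $e_\alpha=sD\alpha$, and define the tilt
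\[
\tau=s|\nabla\alpha|=\sqrt{1-(\nu\cdot e_\alpha)^2}.
\]
Fix $\alpha_0>0$ so that $\Sigma$ meets $\{\alpha>\alpha_0\}$. Let $g=((\alpha-\alpha_0)^+)^m$, with $m$ so large that $g''\ge4(n+2)g$ on $[0,\pi]$.

\begin{lemma}\label{lem:mono}
Suppose $\Sigma\subset\{x_n>0\}$. Put $\psi=(R^2+|X|^2)^{-(n+2)/2}$ and $\chi=(n+2)(R^2+|X|^2)^{-(n+4)/2}$. Then $I(R)=\int_\Sigma gs^2R^2\chi$ is positive and bounded, and
\[
I'(R)\ge\frac R2\int_\Sigma g''\tau^2\psi .
\]
In particular,
\begin{equation}\label{eqn:tilt}
\int_\Sigma g''\tau^2(1+|X|^2)^{-n/2}<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Boundedness follows from \eqref{eqn:density}. The functions $s\cos\alpha$ and $s\sin\alpha$ are harmonic on $\Sigma$. So $\Div_\Sigma(s^2\nabla\alpha)=0$, and $\Div_\Sigma(s^2\nabla g)=g''\tau^2$. Both $X$ and $Ds$ are orthogonal to $e_\alpha$, so $|X\cdot\nu|\le\tau|X|$ and $|Ds\cdot\nu|\le\tau$. With $r=|X|$ we have $D\psi=-\chi X$ and $\del_r\chi\le0$, hence
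\begin{align*}
\Div_\Sigma(s^2\nabla\psi)&=-n\chi s^2-s^2\del_r\chi\,\frac{|X^T|^2}r-2\chi s\big(s-(Ds\cdot\nu)(X\cdot\nu)\big)\\
&\le-s^2\big((n+2)\chi+r\del_r\chi\big)+2\chi r^2\tau^2\\
&\le s^2R^{-1}\del_R(R^2\chi)+2(n+2)\psi\tau^2 .
\end{align*}
The field $s^2(\psi\nabla g-g\nabla\psi)$ is $O(s\psi)$, and $t$ is comparable to $s$ on its support. By \eqref{eqn:density} we can cut it off near $t=0$ and near infinity, and find that its divergence has integral zero. Thus
\[
\int_\Sigma g''\tau^2\psi\le\frac{I'(R)}R+2(n+2)\int_\Sigma g\tau^2\psi ,
\]
which gives the inequality. Integrating over $R\ge1$ gives \eqref{eqn:tilt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Shrinking $\Omega$ increases $k$, so we may assume $\Omega=\{w>0\}$. For $R\ge1$ we have $I(R)\ge I(1)>0$. By \eqref{eqn:density}, the regions $\{|X|\ge R/\delta\}$, $\{s\le\delta R\}$ and $\{\alpha\le\alpha_0+\delta\}$ contribute at most $C\delta^2$ to $I(R)$. So there are $\alpha_1\in(\alpha_0,\bar\alpha)$ and a compact subset of $H\cap\{\alpha\ge\alpha_1\}$ which meets $\Sigma/R$ for every $R\ge1$.

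Let $R_j\to\infty$, $\Sigma_j=\Sigma/R_j$ and $E_j=E/R_j$. Along a subsequence, $E_j\to E_\infty$ in $L^1_{loc}$. By \eqref{eqn:tilt}, $\int_{\Sigma_j}\tau^2\to0$ on compact subsets of $\{\alpha_0<\alpha<\pi\}$. So in this region the indicator function of $E_\infty$ depends only on $\alpha$. It is non-increasing in $t$ and vanishes for $\alpha>\bar\alpha$, and the volume bound in \eqref{eqn:density} now forces $E_\infty\supset\mathcal W:=\{\alpha_0<\alpha<\alpha_1\}$. For $\phi\in C^1_c(\mathcal W)$ we get
\[
\int_{\Sigma_j}\phi\,\nu_{n+1}=\int_{E_j}D_{n+1}\phi\to0 .
\]
Since $e_\alpha$ has positive vertical component in $\mathcal W$, the quantity $\tau^2+\nu_{n+1}$ has a positive lower bound on each compact subset of $\mathcal W$. So the area of $\Sigma_j$ tends to zero on such sets. By monotonicity they miss $\Sigma_j$, and hence lie in $E_j$, for large $j$.

Fix two values $a'<a$ taken by $t/x_n$ in $\mathcal W$. We have shown that for every $\delta>0$, all large $x$ with $x_n\ge\delta|x|$ lie in $\Omega$ and satisfy $w(x)>ax_n$. Hence $k$ is locally bounded and $k=o(|x'|)$.

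Now let $|x'|$ be large and $k=k(x')>0$. The function $f(x_n)=w(x',x_n)/x_n$ vanishes at $k$ and exceeds $a$ at $|x'|$. So it passes from $a'$ to $a$, staying between these values, on some interval $J\subset(k,|x'|)$. Put $z=x_n|f'|=|D_nw-f|$. Over $J$ we have $g''\ge c$ and $|X|\le C|x'|$, and $s$ is comparable to $x_n$. The curve in $\Sigma$ over $\{x'\}\times J$ has speed $\ell\le\min\{W(Du),C(1+z)\}$, and differentiating $\alpha$ along it gives $\tau\ge cz/\ell$. Thus
\[
\tau^2W(Du)\ge cG,\qquad G:=z^2/(1+z).
\]
Since $z\le2G+2\sqrt G$, the Cauchy--Schwarz inequality gives
\[
a-a'\le\int_J\frac z{x_n}\,dx_n\le\frac2k\int_JG\,dx_n+2\Big(\frac1k\int_JG\,dx_n\Big)^{1/2}.
\]
Therefore $\int_J\tau^2W(Du)\,dx_n\ge ck(x')$. Multiply by $|x'|^{-n}$, integrate in $x'$, and use \eqref{eqn:tilt}.
\end{proof}

For domains which do not lie in a half-space, the dimension enters only through the next lemma. Curvature estimates of this type go back to Simon \cite{Sim}.

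\begin{lemma}\label{lem:curv}
If $n\le7$, then the second fundamental form of $\Sigma$ satisfies $|A|\le C/t$. Moreover $X-r\nu(X)\in E$ whenever $X=(x,t)\in\Sigma$ and $0<r\le ct$.
\end{lemma}

\begin{proof}
We use Theorems 1 and 2 of Schoen and Simon \cite{SS}. A sequence of properly embedded stable minimal hypersurfaces in a ball of $\R^{n+1}$, with bounded areas, subconverges to a varifold whose support is smooth off a set of dimension at most $n-7$ (empty if $n\le6$). The convergence is smooth, with multiplicity, near any point where the limit has a tangent cone supported in a hyperplane.

So for the first claim it suffices to take $n=7$, and to show that a cone which is a limit of translates and dilates of $\Sigma$ is flat. Such a cone is smooth away from $0$. Its link is connected, and has a normal with $\nu_{n+1}\ge0$. Integrating $\Delta\nu_{n+1}+|A|^2\nu_{n+1}=0$ over the link, we get $A\equiv0$ or $\nu_{n+1}\equiv0$. In the second case the cone is invariant under vertical translations, so it is smooth at $0$ and again flat.

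Suppose the second claim fails. After rescaling to $t=1$, we find points $X_j \in \Sigma$ whose inner normal segments first leave $E$ at points $X'_j \in \Sigma$ with $|X_j-X_j'|\to0$. By the curvature bound and embeddedness, $X_j$ and $X'_j$ lie on disjoint graphs over a disk of fixed radius in $T_{X_j}\Sigma$. By the strong maximum principle these graphs have the same limit. Apply the divergence theorem to $\nu$ on the part of $E$ between them. The flux through $\Sigma$ is at least twice the area of the disk, while the lateral flux tends to $0$. This is impossible.
\end{proof}

From now on $\Omega$ is mean convex and contains the domain of $u$. For $X\in H$ let $\Theta(X)=\min\{\theta:X\in Z_\theta\}$, and put
\[
\theta_*=\inf_\Sigma\Theta,\qquad s_*=s_{\theta_*}.
\]
Then $Z_{\theta_*}\cap E=\emptyset$. Fix $\bar\theta\in(\theta_*,1/W(p))$ and replace $\Theta$ by $\min\{\Theta,\bar\theta\}$. Constants may now depend on $n,p,\theta_*,\bar\theta$. By \eqref{eqn:nested},
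\begin{equation}\label{eqn:lip}
|D\Theta|\le C/t .
\end{equation}
The function $\Theta$ is invariant when $X$ and $K$ are rescaled together.

If $\theta_*>0$, then $w\le d_{\theta_*}$. We then apply \eqref{eqn:perron} with $V=w^+$, extended by zero, and replace $u$ by a solution on all of $\Omega$ with $0\le w\le d_{\theta_*}$. This does not change $\theta_*$. \emph{In Lemmas \ref{lem:flat}--\ref{lem:sum} we assume that either $\theta_*>0$ and this replacement has been made, or $\theta_*=0$ and $n\le7$.} Write $N=Dw/|Dw|$, regarded as a function on $\Sigma$, and
\[
\Pi_e=\{(x,t)\in H:x\cdot e=s_*(e)t\}.
\]

\begin{lemma}\label{lem:flat}
Let $X_j=(x_j,t_j)\in\Sigma$ with $\Theta(X_j)\to\theta_*$. Choose $y_j\in K$ with $x_j\in y_j+t_jP_{\Theta(X_j)}$, and let $\Sigma_j,E_j,K_j$ be the rescalings for which $y_j=0$ and $t_j=1$. After passing to a subsequence, there is a unit vector $e$ such that:
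\begin{enumerate}
\item $K_j\to K_\infty$ locally in the Hausdorff sense, and $e^\perp\subset K_\infty\subset\{x\cdot e\le0\}$.
\item There are sheets $S_j\subset\Sigma_j$ through $X_j$ converging smoothly to $\Pi_e$ on compact subsets of $H$. On them $N\to e$ and $\Theta\to\theta_*$ locally uniformly.
\item Within any compact subset of $H$, and for large $j$, all points \emph{in front of} $S_j$ (on the side to which $(e,0)$ points) belong to $E_j$.
\item Let $X_j'$ be a second such sequence, with vector $e'$, which after the same rescalings converges to $X'\in H$. Then either $e'=-e$, or $e'=e$ and $X'\in\Pi_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $K_j\to K_\infty\ni0$ and $x_j\to x_\infty\in P_{\theta_*}$. The set $K_\infty$ is mean concave.

Suppose $\theta_*>0$, and let $d_\infty$ be the function $d_{\theta_*}$ of $K_\infty$. The rescaled functions $w_j$ are uniformly Lipschitz. They converge, smoothly off $K_\infty$, to some $w_\infty$ with $0\le w_\infty\le d_\infty$, and $w_\infty(x_\infty)=1\ge\|x_\infty\|_{\theta_*}\ge d_\infty(x_\infty)$. By Lemma \ref{lem:barrier} and the strong maximum principle, $w_\infty=d_\infty$ on the component $\Omega_\infty$ of $\R^n\setminus K_\infty$ containing $x_\infty$, and $\mathcal F(Dw_\infty)=1/\theta_*$ there. Apply the linearized minimal surface operator to this identity. The operator annihilates the components of $Dw_\infty$, and $D^2\mathcal F>0$, so $D^2w_\infty=0$. Hence $\Omega_\infty$ is a half-space, with inner normal $e$, say. Its boundary contains $0$, because $d_\infty(rx_\infty)=r$ for $0\le r\le1$. So $w_\infty=x\cdot e/s_*(e)$ in $\Omega_\infty$. This gives (a), (c), and the sheets.

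Suppose $\theta_*=0$, so that $x_\infty=0$. By Lemma \ref{lem:curv}, the pointed hypersurfaces $(\Sigma_j,X_j)$ subconverge to a connected immersed minimal hypersurface in $H$. It is complete for the metric $t^{-2}|dX|^2$, and has $|A|\le C/t$ and $\nu_{n+1}\ge0$. The projection of $\Sigma_j$ omits $0$, so $\nu_{n+1}$ vanishes at the base point, and hence everywhere. The limit is thus a union of vertical half-lines, along which $A$ is constant. Letting $t\to\infty$ gives $A=0$. So the limit is $\Pi_e$, where we choose the sign of $e$ to point into $E_j$. By Lemma \ref{lem:curv}, points in front of $S_j$ and within distance $ct$ of it lie in $E_j$. Using this at large heights, and the fact that $E_j$ is a subgraph, we get (c). Therefore $K_\infty\subset\{x\cdot e\le0\}$, and Lemma \ref{lem:concave}(c) gives (a).

In both cases (a) shows that each point of $\Pi_e$ is a limit of points of the rescaled sets $Z_{\theta_*}$. So $\Theta\to\theta_*$ on $S_j$ by \eqref{eqn:lip}. Item (d) follows by applying (a) and (b) to both sequences.
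\end{proof}

Near such a sheet, a lower bound for $\Theta$ becomes an upper bound for a subharmonic function.

\begin{lemma}\label{lem:linear}
In the rescaled setting of Lemma \ref{lem:flat}, let $\theta_*\le\theta_j\to\theta_*$, $0<\mu_j\to0$, and $\zeta_j\to0$ with $\zeta_j\cdot e\ge|\zeta_j|/4$. Let $\omega$ be continuous on an open set $O\subset H$, and suppose that
\[
\Theta(X+\zeta_j)\ge\theta_j-\mu_j(\omega(X)+o(1))\quad\text{locally uniformly for }X\in S_j\cap O .
\]
Define $v$ as in Lemma \ref{lem:concave}(d) from the sets $Z_{\theta_j}-\zeta_j$, counting distances in front of $S_j$ as positive. Then $v$ is subharmonic on $\Pi_e\cap O$, $v\le Ct\omega^+$, and $v<0$ where $\omega<0$.
\end{lemma}

\begin{proof}
Fix $X\in\Pi_e\cap O$ and $\omega'>\omega(X)$, and put $\theta'_j=\max\{\theta_*,\theta_j-\mu_j\omega'\}$. We claim that $Z_{\theta_j'}-\zeta_j$ has no point in front of $S_j$ near $X$ when $j$ is large. For $Z_{\theta_*}-\zeta_j$ this follows from Lemma \ref{lem:flat}(c) and the direction of $\zeta_j$. If $\theta'_j>\theta_*$, then $Z_{\theta'_j}-\zeta_j$ misses $S_j$ near $X$ by hypothesis, and each of its points is joined within it to $Z_{\theta_*}-\zeta_j$ by a segment of length $o(1)$. This proves the claim. By \eqref{eqn:nested} we get $v(X)\le Ct\omega'$ if $\omega'>0$, and $v(X)\le ct\omega'$ if $\omega'<0$. Now apply Lemmas \ref{lem:barrier} and \ref{lem:concave}(d).
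\end{proof}

For $X=(x,t)\in\Sigma$ with $Dw(x)\neq0$ put $\off(X)=x\cdot N-s_*(N)t$. When $\Theta(X)$ is close to $\theta_*$, this measures how far the edge of the approximating half-plane is from the origin. Let $M=2W(p)$, and fix $r_0\ge2$ so that $(x,1)\in B_{r_0/2}$ whenever $|x|\le1+\max s_{\bar\theta}$. An \emph{$\eta$-configuration} is a rescaling of $(\Sigma,K)$ with $0\in K$, together with:
\begin{itemize}
\item a positive function $\gamma$ on $[1,\infty)$, with $r^{1/2}\gamma(r)$ non-decreasing and $r^{-1/2}\gamma(r)$ non-increasing;
\item a vector $\hat e$, which is either $0$, or a unit vector such that for each $r\ge1$ we have $K\cap\overline B_r\subset\{|x\cdot e'|\le r\gamma(r)\}$ for some unit vector $e'$ with $|e'-\hat e|\le1/2$;
\item a point $X_*\in\Sigma\cap B_{r_0/2}$ at which $t=1$, $\Theta\le\theta_*+\eta^3$, $|\off|\le\eta$ and $N\cdot\hat e\ge0$.
\end{itemize}
A non-zero $\hat e$ serves to select one side of a thin $K$. On a first reading one can take $\hat e=0$.

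\begin{lemma}\label{lem:contact}
There are $\eps,\sigma>0$ with the following property. Take an $\eta$-configuration with $\eta\le\eps$, and call $r\ge r_0$ \emph{admissible} if $\int_1^r\gamma(s)\,ds/s\le\eps^3$. For each admissible $r$ there are $\delta(r)>0$ and $X_r\in\Sigma\cap B_r$ such that
\[
t(X_r)\ge\sigma r,\qquad\Theta(X_r)\le\theta_*+C\eta,\qquad N(X_r)\cdot\hat e\ge|\hat e|/2,
\]
and
\begin{equation}\label{eqn:contact}
\Theta\ge\Theta(X_r)-\delta(r)\,r/t\quad\text{on }\Sigma\cap B_{Mr}\cap\{Dw\cdot\hat e\ge0\}.
\end{equation}
Moreover $\sum_i\delta(r_i)\le C\eta$ for any admissible radii with $r_{i+1}\ge2r_i$.
\end{lemma}

\begin{proof}
Write $\br X=1+|X|$ and $\gamma_X=\gamma(\br X)$, and define
\begin{gather*}
\zeta(X)=\eta\br X\gamma_X\,\hat e,\qquad\lambda(t)=\frac\eta\eps\int_1^{1+t}\gamma(s)\frac{ds}s,\\
U=\{X\in\Sigma:Dw\cdot\hat e\ge0,\ \eps t\ge|\hat e|\br X\gamma_X\},\\
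\Phi(X)=\Theta(X+\zeta(X))+\eta\gamma_X(\br X/t)^{1/2}-\lambda(t),\qquad m(r)=\inf_{U\cap\overline B_r}\Phi .
\end{gather*}
In Steps 1 and 2, $\eps$ is small and the constants do not depend on it. On $H \cap \overline B_{Mr}$ we have $\gamma_X\le C\eps^3$ and $\lambda\le C\eta\eps^2$. Hence $X_*\in U$, and $m(r/2)\le\Phi(X_*)\le\theta_*+C\eta\eps^2$.

\emph{Step 1.} Let $X\in U\cap\overline B_{Mr}$ satisfy $\Phi(X)\le\theta_*+C\eta\eps^2$. Since $|\zeta|/t\le\eta\eps$ on $U$, \eqref{eqn:lip} gives $\Theta(X)\le\theta_*+C\eta\eps$. So Lemma \ref{lem:flat} describes $\Sigma$ and $K$ near $X$, at scale $t$, up to errors which vanish with $\eps$. If $\hat e\ne0$, then at this scale $K$ also lies in a slab of width $C\eps t$ whose normal is within $1/2$ of $\hat e$. By Lemma \ref{lem:flat}(a), this normal is close to $\pm N(X)$. So in all cases $N(X)\cdot\hat e\ge|\hat e|/2$.

By Lemma \ref{lem:flat}(c), $X+\zeta$ is then at distance at least $c|\zeta|$ from $Z_{\theta_*}$. So $\Theta(X+\zeta)\ge\theta_*+c|\zeta|/t$ by \eqref{eqn:nested}. Inserting this in the definition of $\Phi$, we find
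\begin{equation}\label{eqn:step1}
\frac{|\hat e|\br X\gamma_X}{\eps t}\le C\eps,\qquad\eta\gamma_X(\br X/t)^{1/2}\le C\eta\eps^2,\qquad m(Mr)\ge\theta_*-C\eta\eps^2 .
\end{equation}

\emph{Step 2.} Let
\[
\mu=m(r/2)-m(r)+\frac\eta\eps\gamma(r),\qquad\Psi(X)=C_1\Big(\frac{|X|}r-\frac12\Big)^+-\Big(\frac tr\Big)^{1/2},
\]
with $C_1$ chosen so that $\Psi\ge2$ for $3r/4\le|X|\le r$. Note that $0<\mu\le C\eta\eps^2$. Since $\Phi\to\infty$ as $t\to0$, the function $\Phi+\mu\Psi$ attains its minimum over $U\cap\overline B_r$ at some point $X_r$. The minimum is at most $m(r/2)$, because $\Psi\le0$ in $B_{r/2}$. Hence
\begin{equation}\label{eqn:step2}
X_r\in B_{3r/4},\qquad\Phi(X_r)\le m(r/2)+C\mu ,
\end{equation}
and Step 1 applies to $X_r$.

We claim that $t(X_r)\ge\sigma r$ if $\eps$ and $\sigma$ are small. Otherwise there is a sequence of configurations and radii, with $\eta\le\eps\to0$, whose minimum points $X_j=(x_j,t_j)$ satisfy $t_j/r\to0$. (We omit the index $j$ from $\eps,\eta,\gamma,\lambda,\mu,r$.) Apply Lemma \ref{lem:flat} to $X_j$, and let $X$ range over a part of $S_j$ which after rescaling lies in a fixed compact subset of $H$. Then $\br X$ is comparable to $\br{X_j}$. By \eqref{eqn:step1} and \eqref{eqn:step2}, $X\in U\cap B_r$ for large $j$.

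Put $\zeta_j=\zeta(X_j)$ and
\[
G(t)=\eta\gamma_{X_j}(\br{X_j}/t)^{1/2}-\lambda(t)-\mu(t/r)^{1/2}.
\]
Using \eqref{eqn:lip} and $|\gamma'(s)|\le\gamma(s)/2s$, we get
\begin{equation}\label{eqn:freeze}
(\Phi+\mu\Psi)(X)=\Theta(X+\zeta_j)+G(t)+\text{const}+O(\eta\gamma_{X_j}+\mu t_j/r).
\end{equation}
Let
\[
\mu_j=-2t_jG'(t_j)=\eta\gamma_{X_j}\Big(\frac{\br{X_j}}{t_j}\Big)^{1/2}+\frac{2\eta}\eps\,\frac{t_j\gamma(1+t_j)}{1+t_j}+\mu\Big(\frac{t_j}r\Big)^{1/2},
\]
which tends to $0$. The error in \eqref{eqn:freeze} is $o(\mu_j)$. Indeed, $\mu t_j/r$ is small compared with the third term. Likewise $\eta\gamma_{X_j}$ is small compared with the first term if $t_j/\br{X_j}\to0$, and compared with the second if $t_j/\br{X_j}$ is bounded below.

Since $-t^{3/2}G'(t)$ is non-decreasing, $G$ is a concave function of $t^{-1/2}$. So $G(t)-G(t_j)\le\mu_j((t_j/t)^{1/2}-1)$. As $X_j$ is a minimum point, after rescaling the hypothesis of Lemma \ref{lem:linear} holds with
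\[
\theta_j=\Theta(X_j+\zeta_j),\qquad\omega=t^{-1/2}-1,\qquad O=H .
\]
We obtain a subharmonic function $v$ on $\Pi_e$, with $v\le Ct^{1/2}$ for $t\le1$ and $v<0$ for $t>1$. The maximum principle for functions bounded above in a slab gives $v\le0$. But $X_j\in S_j\cap(Z_{\theta_j}-\zeta_j)$, so $v\ge0$ at the limit of the $X_j$. Hence $v\equiv0$, a contradiction. We now fix $\eps$ and $\sigma$.

\emph{Step 3.} Put $\delta(r)=C_2\big(m(r/2)-m(Mr)+\eta\gamma(r)\big)$, with $C_2$ large. The bound on $\sum\delta(r_i)$ follows from the monotonicity of $m$, our bounds on $m$, and admissibility. On $H \cap B_{Mr}$ we have $t\le Cr$ and $\br X^{1/2}\gamma_X\le Cr^{1/2}\gamma(r)$. So for $X\in U\cap B_{Mr}$, \eqref{eqn:lip} and \eqref{eqn:step2} give
\begin{align*}
\Theta(X)&\ge m(Mr)+\lambda(t)-C\eta\gamma(r)\,r/t,\\
\Theta(X_r)&\le m(r/2)+\lambda(t(X_r))+C\mu .
\end{align*}
Also $\lambda(t(X_r))-\lambda(t)\le C\eta\gamma(r)(r/t)^{1/2}$. This proves \eqref{eqn:contact} on $U$. At the remaining points $t\le Cr\gamma(r)$, so $\delta(r)r/t\ge C_2\eta/C\ge\Theta(X_r)-\theta_*$, and \eqref{eqn:contact} holds because $\Theta\geq\theta_*$.
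\end{proof}

We next show that near contact improves the flatness of $K$. We work in any rescaling with $0\in K$, and set
\[
h_r(e)=\max\{x\cdot e:x\in K\cap\overline B_r\}\geq0 .
\]
Fix $L\ge2$ so that $|y|<L$ whenever $(y+t\xi,t)\in B_M$ with $t\ge0$ and $\xi\in P_{\bar\theta}$. Call $X\in\Sigma$ \emph{$\kappa$-good at scale $r$} if
\[
X\in B_r,\qquad t\ge\sigma r,\qquad\Theta(X)\le\theta_*+\kappa,\qquad|\off(X)|\le\kappa r .
\]
Suppose $X_j$ is $\kappa_j$-good at scale $1$, with $\kappa_j\to0$. Then the conclusions of Lemma \ref{lem:flat} hold with no further rescaling, since the condition on $\off$ makes the limiting edge pass through $0$. In particular, by Lemma \ref{lem:flat}(a),
\begin{equation}\label{eqn:h-limit}
h_r(e_j)\to r\,|e'-(e'\cdot e)e|\qquad\text{if }e_j\to e'\text{ and }e'\cdot e>0 .
\end{equation}

\begin{lemma}\label{lem:improve}
There are $\rho\in(0,1/2)$ and $\kappa>0$ with the following property. Let $X_0$ be $\kappa$-good at scale $r$, let $e$ be a unit vector with $e\cdot N(X_0)\ge1/2$, and let $0<b\le\kappa$. Suppose that $h_{Lr}(e)-h_r(e)\le br$, and that
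\[
\Theta\ge\Theta(X_0)-\kappa b\,r/t\quad\text{on }\Sigma\cap B_{Mr}\cap\{|N-N(X_0)|\le1/2\}.
\]
Then there is a unit vector $e'$ with $|e'-e|\le Cb$, $|e'-N(X_0)|\le1/4$, and
\[
h_{L\rho r}(e')-h_{\rho r}(e')\le\tfrac12b\rho r,\qquad h_r(e)\le h_{\rho r}(e')+Cbr .
\]
\end{lemma}

\begin{proof}
Take $r=1$, and consider any sequence $K_j,X_j,e_j,b_j$ satisfying the hypotheses with $\kappa_j\to0$. It suffices to prove the conclusion along a subsequence, with $\rho$ and $C$ independent of the sequence. From now on $e$ denotes the vector of Lemma \ref{lem:flat}. By \eqref{eqn:h-limit}, $e_j\to e$. Let $\theta_j=\Theta(X_j)$, let $Z^j$ be the set $Z_{\theta_j}$ of $K_j$, and put $O=\Pi_e\cap B_M$.

Apply Lemma \ref{lem:linear} with $\zeta_j=0$, $\mu_j=b_j$ and $\omega=0$. The resulting $v$ is subharmonic and $\le0$, and it vanishes at $\lim X_j$. Hence, along any subsequence,
\begin{equation}\label{eqn:v-zero}
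v\equiv0\quad\text{on }O .
\end{equation}

Let $f_j(x,t)=x\cdot e_j-s_{\theta_j}(e_j)t-h_1(e_j)$. The hyperplanes $\{f_j=0\}$ converge to the one containing $\Pi_e$. Use orthonormal coordinates $(z,y)$ with $y=f_j/|Df_j|$, chosen to converge as $j\to\infty$, and write $S_j=\{y=F_j(z)\}$. We claim that
\begin{equation}\label{eqn:F-bound}
|F_j|\le Cb_j\quad\text{on compact subsets of }O ,
\end{equation}
for large $j$, with $C$ depending only on the distance of the subset from $\del O$.

By our choice of $L$, we have $y\le b_j':=b_j/|Df_j|$ on $Z^j\cap B_M$. Let $a_j\in K_j\cap\overline B_1$ and $\xi_j\in P_{\theta_j}$ maximize the inner product with $e_j$. The ray $(a_j+t\xi_j,t)$ lies in $Z^j\cap\{y=0\}$. Fix a small $t_0>0$ so that the points $(x+t_0\xi,t_0)$ with $|x|\le3/2$ and $\xi\in P_{\bar\theta}$ all lie in $B_M$, and let $(z_j,0)$ be the point of the ray with $t=t_0$. Take smooth connected domains $O''\subset\subset O'\subset\subset O$ containing $\lim z_j$, and a small $c_0>0$. By Lemma \ref{lem:concave}(b), the function
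\[
d(\cdot,Z^j)-(y-b_j')
\]
is non-negative and superharmonic on $O'\times(b'_j,c_0)$. (The nearest points lie in $H\cap B_M$, because $Z^j$ comes $o(1)$-close to every point of $O'$.) Its value at $(z_j,c_0/2)$ is at most $b_j'$. Comparing with the Poisson integral of its values on the bottom face, we get
\[
\int_{O''}d((z,b_j'),Z^j)\,dz\le Cb_j .
\]
By \eqref{eqn:v-zero}, $Z^j$ lies locally in $\{y\le F_j+o(b_j)\}$, and $|DF_j|\le1$. So the integrand is at least $\frac12(b_j'-F_j(z)-o(b_j))$, and $\int_{O''}F_j^-\le Cb_j$. Now $F_j$ solves a linear elliptic equation whose coefficients tend smoothly to those of $\Delta$. The local maximum principle gives $F_j\ge-Cb_j$ on compact sets. Since $X_j\in Z^j\cap S_j$, we have $F_j\le b'_j$ at the corresponding point, which lies in $B_1\cap\{t\geq\sigma\}$. Harnack's inequality now gives \eqref{eqn:F-bound}.

Along a subsequence, $|Df_j|F_j/b_j$ converges to a harmonic function $F$ on $O$, with local bounds independent of the sequence. By \eqref{eqn:v-zero}, $F$ is the upper limit of $f_j/b_j$ on $Z^j$. For $x\in e^\perp\cap B_{3/2}$, let $g(x)$ be the upper limit at $x$ of $f_j(\cdot,0)/b_j$ on $K_j$. With $\xi=\lim\xi_j$, we claim that
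\[
g(x)=F(x+t_0\xi,t_0).
\]
The inequality $\le$ follows by moving along rays in the direction $(\xi_j,1)$. Conversely, a point $(a+t\xi',t)\in Z^j\cap B_M$, with $a\in K_j$ and $\xi'\in P_{\theta_j}$, has
\[
f_j(a+t\xi',t)=f_j(a,0)+t(\xi'-\xi_j)\cdot e_j .
\]
The first term is $\le b_j$ and the second is $\le0$. If such points tend to $(x+t_0\xi,t_0)$, then $(\xi'-\xi_j)\cdot e_j\to0$. As $P_{\theta_j}$ is a ball, $\xi'\to\xi$, and so $a\to x$. This gives $\ge$.

Thus $\|g\|_{C^2(e^\perp\cap\overline B_1)}\le C_3$, with $C_3$ independent of the sequence. Let $e_j'$ be the unit vector in the direction of $e_j-b_jDg(0)$, and note that $|e_j-b_jDg(0)|=1+o(b_j)$. The upper limit of $(x\cdot e_j'-h_1(e_j))/b_j$ on $K_j$ is $g(x)-Dg(0)\cdot x$ on $e^\perp\cap\overline B_1$, and is $-\infty$ off $e^\perp$. So if $L\rho\le1$, then along a subsequence
\begin{align*}
h_{L\rho}(e_j')&\le h_1(e_j)+b_j\big(g(0)+C_3L^2\rho^2+o(1)\big),\\
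h_\rho(e_j')&\ge h_1(e_j)+b_j\big(g(0)-o(1)\big).
\end{align*}
The lemma follows once $C_3L^2\rho\le1/4$.
\end{proof}

Now we iterate. Put $r_i=r_0\rho^{-i}$. For the rest of the paper, $o(1)$ denotes a quantity which tends to $0$ with $\eta$, uniformly in the configuration and in $i$ and $J$. We say that $\Sigma$ is \emph{two-sheeted} if the alternative $e'=-e$ in Lemma \ref{lem:flat}(d) occurs for some pair of sequences.

\begin{lemma}\label{lem:sum}
Take an $\eta$-configuration with $\eta$ small, and suppose that $\hat e\ne0$ or that $\Sigma$ is not two-sheeted. If $r_J$ is admissible, then each $X_{r_i}$ with $i\le J$ is $o(1)$-good at scale $r_i$. Moreover there are unit vectors $e_0,\dots,e_J$ with $e_i=N(X_{r_i})+o(1)=N(X_*)+o(1)$ and
\[
\sum_{i=1}^J|e_i-e_{i-1}|+\sum_{i=0}^J\frac{h_{r_i}(e_i)}{r_i}=o(1).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:flat}(d), consecutive points of the list $X_*,X_{r_0},\dots,X_{r_J}$ have nearly equal or nearly opposite vectors $N$. Our hypothesis excludes the second alternative. The same lemma then gives $\off(X_{r_0})=o(1)$ and $\off(X_{r_i})-\off(X_{r_{i-1}})=o(1)r_i$. Summing the geometric series, $\off(X_{r_i})=o(1)r_i$. This proves the first claim.

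Let $e_J=N(X_{r_J})$, and define
\[
b_J=\frac{h_{Lr_J}(e_J)-h_{r_J}(e_J)}{r_J}+\frac{\delta(r_J)}\kappa,\qquad b_{i-1}=\frac{b_i}2+\frac{\delta(r_{i-1})}\kappa .
\]
By \eqref{eqn:h-limit} and Lemma \ref{lem:contact}, $\sum b_i=o(1)$. In view of \eqref{eqn:contact}, we can apply Lemma \ref{lem:improve} to $X_{r_i}$, $e_i$, $b_i$ successively for $i=J,\dots,1$, taking $e_{i-1}=e'$. We get
\[
|e_i-e_{i-1}|\le Cb_i,\qquad\frac{h_{r_i}(e_i)}{r_i}\le\rho\,\frac{h_{r_{i-1}}(e_{i-1})}{r_{i-1}}+Cb_i ,
\]
as well as $h_{Lr_i}(e_i)-h_{r_i}(e_i)\le b_ir_i$ and $e_i\cdot N(X_{r_i})\geq1/2$ for all $i$. By \eqref{eqn:h-limit}, the last two facts give $e_i=N(X_{r_i})+o(1)$ and $h_{r_0}(e_0)=o(1)$. It remains to sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
We first prove (a). By symmetry we may take $a>0$. Let $\{f>0\}\subset\Omega$ be the Dini half-space and put $\omega(r)=\sup_{|x|\ge r}|D^2f|$, so that $|Df(x)-e|\le\int_{|x|}^\infty\omega$. Given a large constant $C_0$, define $G$ on $[f_0,\infty)$ by
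\[
G(f_0)=0,\qquad G'(s)=a-C_0\int_{s/2}^\infty\omega .
\]
Here $f_0>0$ is so large that $G'>0$, and that $|x|\ge f(x)/2$ and $1/2\le|Df|\le2$ on $\{f\ge f_0\}$. Put $V=G(f)$ on this set, and $V=0$ elsewhere. On $\{f>f_0\}$ we have $|DV|\le2a$ and
\[
D^2V\ge\omega(f/2)\big(\tfrac12C_0\,Df\otimes Df-a\,\mathrm{Id}\big).
\]
So $l+V$ is a viscosity subsolution on $\R^n$ if $C_0=C_0(n,p,a)$ is large. For large $C_0$ we also have, on $\{f>f_0\}$,
\[
\mathcal F(DV)\le\mathcal F(ae)-c(p,a)(a-G'(f))+2a|Df-e|\le\mathcal F(ae)=:1/\theta .
\]
Thus $DV\in Q_\theta$ almost everywhere. Since $V=0$ on $K$, it follows that $V\le d_\theta$, and \eqref{eqn:perron} provides a Lipschitz solution $u$. We have $V=a(x\cdot e)^++o(|x|)$. Every blow-down of $K$ contains $0$ and lies in $\{x\cdot e\le0\}$, so it contains $e^\perp$ by Lemma \ref{lem:concave}. As $s_\theta(e)=1/a$, this gives $d_\theta\le a\,x\cdot e+o(|x|)$ on $\{x\cdot e\ge0\}$. This proves (a).

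For (b), we assume that $u\ne l$, and find a Dini half-space in $\Omega$.

Suppose first that $\Omega\subset\{x_n>0\}$. The conclusions of Theorem \ref{thm:main2} hold for the domain of $u$, and hence for $\Omega$. The function $k$ of $\Omega$ is upper semicontinuous, and by mean convexity it is a viscosity subsolution of the minimal surface equation in $\R^{n-1}$. Let $k_r=\sup_{\overline B_r}k$, and take $r$ so large that $k_{4r}\le r$. Suppose $k(x_0')>k_{4r}/8$ for some $x_0'\in\overline B_r$. For each $y\in B_{r/4}(x_0')$, the maximum of $k-k_{4r}r^{-2}|\cdot-y|^2$ over $\overline B_{4r}$ is attained in $B_r(y)$, at a point where $k\ge k_{4r}/16$. The paraboloids have slope at most $2$ at these points, so the equation is uniformly elliptic there. By the Alexandrov--Bakelman--Pucci measure estimate (as in \cite[Section 2]{Sa}, applied to the sup-convolutions of $k$), the contact points have measure at least $cr^{n-1}$. So in every case
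\[
\frac{k_r}r\le\frac12\,\frac{k_{4r}}{4r}+Cr^{-n}\int_{B_{4r}}k .
\]
By \eqref{eqn:test} and the boundedness of $k_r/r$, the sum of $k_r/r$ over $r=4^i$ is finite. Lemma \ref{lem:dini} applies with $e_i=(0,\dots,0,1)$.

Now suppose that $n\le7$ or that $Du$ is bounded. If $Du$ is bounded, then $w\le Cd(\cdot,K)$, so $\theta_*>0$. In either situation Lemmas \ref{lem:flat}--\ref{lem:sum} are available. It suffices to find one configuration to which Lemma \ref{lem:sum} applies for every $J$. Indeed, letting $J\to\infty$ along a diagonal subsequence, we then obtain an infinite sequence $e_i$ as in Lemma \ref{lem:dini}.

If $\Sigma$ is not two-sheeted, take $\hat e=0$ and $\gamma(r)=\frac12\eps^3r^{-1/2}$, so that all radii $r\geq r_0$ are admissible. Lemma \ref{lem:flat} provides a rescaling and a point $X_*$ for every $\eta$, and we are done.

Assume finally that $\Sigma$ is two-sheeted. Then some limit $K_\infty$ lies in a slab, bounded by the edges of the two limiting half-planes. Dilating further by factors which tend to $0$ slowly enough, we get rescalings in which $0\in K$, $K\to e^\perp$, and two sheets converge to $\Pi_e$ and $\Pi_{-e}$. For such a rescaling put
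\begin{gather*}
\beta(r)=\min\Big\{\max_{K\cap\overline B_r}\frac{|x\cdot e'|}r:|e'|=1,\ |e'-e|\le\tfrac12\Big\}\le1,\\
\gamma(r)=\eta r^{-1/2}+\sup_{s\ge1}\,\min\{r/s,s/r\}^{1/2}\beta(s).
\end{gather*}
Given a small $\eta$, go so far along the sequence that $r_0$ is admissible, and that the two sheets contain points $X_*^\pm$ which give $\eta$-configurations with $\hat e=\pm e$ and $|N(X_*^\pm)\mp e|\le\eta$. We show by induction that every $r_J$ is admissible.

Suppose $r_J$ is admissible. Let $e_i^\pm=\pm e+o(1)$ be the vectors which Lemma \ref{lem:sum} gives for the two configurations, and put $H_i=h_{r_i}(e_i^+)+h_{r_i}(e_i^-)$. Then $x\cdot(e_i^++e_i^-)\le H_i$ on $K\cap\overline B_{r_i}$. The vector $e_i^++e_i^-$ is orthogonal to $e_i^+-e_i^-=2e+o(1)$. By Lemma \ref{lem:flat}(a), $K$ comes within $o(1)r_i$ of every point of $e^\perp\cap B_{r_i}$. Hence $|e_i^++e_i^-|\le4H_i/r_i$, and so $|x\cdot e_i^+|\le5H_i$ on $K\cap\overline B_{r_i}$. Therefore
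\[
\sum_{i\le J}\beta(r_i)\le5\sum_{i\le J}H_i/r_i=o(1).
\]
Applying Lemma \ref{lem:flat}(a) at the two good points at scale $r_J$, we also get $\beta(r_{J+i})=o(1)$ for each fixed $i$. Since $s\beta(s)$ is non-decreasing and $\beta\le1$,
\[
\int_1^{r_{J+1}}\gamma(s)\frac{ds}s\le2\eta+C\sum_{i\le J}\beta(r_i)+C\sum_{i\ge1}\rho^{i/2}\beta(r_{J+i})=o(1).
\]
So $r_{J+1}$ is admissible, provided $\eta$ is smaller than a constant independent of $J$. This completes the induction, and with it the proof.
\end{proof}

\end{document}
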